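# The exact size of attractors for degenerate diffusion with chemotaxis and growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** For chemotaxis systems with porous medium diffusion $\Delta u^m$ in a bounded domain of $\mathbb R^N$, we show that the Kolmogorov $\varepsilon$-entropy of the attractor in $L^1$ is at most $C\varepsilon^{-N(m-1)/2}$. This order is attained when small populations grow, as under a logistic law. When small populations decay, the attractor has finite dimension. The results include the classical Keller–Segel sensitivity. We also prove uniqueness of bounded weak solutions of the logistic Keller–Segel system for $1<m<5$. The main tool is a Lipschitz estimate in spaces that interpolate between $L^1$ and $H^{-1}$.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a smooth bounded domain. Let $m>1$, $\alpha=m-1$ and $\Phi(u)=u^m/m$. We study

$$u_t=\Delta\Phi(u)-\nabla\cdot(\chi(u)\nabla v)+f(u,v),\qquad v_t=\Delta v+g(u,v),\tag{1.1}$$

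with either **(D)** $u=0$, $v=1$ on $\partial\Omega$, or **(N)** no-flux boundary conditions. The entropy $H_\varepsilon(K)$ is the logarithm of the least number of $\varepsilon$-balls needed to cover $K$.

### Previous results

- For the scalar porous medium equation, Efendiev and Zelik [EZe] showed that the attractor is finite-dimensional if small solutions decay, and can be infinite-dimensional if they grow. In the second case they gave polynomial upper and lower entropy bounds. Efendiev and Ôtani [EO] gave such bounds for the $p$-Laplacian. To my knowledge the exact order was not known for either equation.
- Efendiev and Zhigun [EZh] constructed an exponential attractor for (1.1), (D). They assume $N\le3$, $\chi=u^\gamma$ with the balance condition $1+\alpha/2<\gamma<\alpha$, and $f=-F_5u+O(u^\beta)$ with $F_5>0$ and $\beta>1+\alpha/2$. This excludes growth at low density, the sensitivity $\chi(u)=u$, and all $m\le3$.
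- Şen and Sonner [SS] constructed exponential attractors for biofilm systems without taxis, again assuming decay at low density.
- For $\chi(u)=\chi_0u$ and $f=0$, Miura and Sugiyama [MS] proved uniqueness of Hölder solutions. With a logistic source, the best result I know is uniqueness for $1<m\le3$ and Hölder data on $\mathbb R^N$. It is due to Hassan [H], using the method of Hassan, Shen and Zhang [HSZ].

### Results

We assume the following for $u\ge0$ and $(u,v)$ in bounded sets.

**(H1)** $\chi\in C^1$, $\chi(0)=0$, and $|\chi'(u)-\chi_0|\le Cu^{\alpha/2}$, where $\chi_0=\chi'(0)$.

**(H2)** $f=\mu(v)u+\tilde f(u,v)$ and $g=\nu(v)u+\tilde g(u,v)$, with $\mu,\nu,\tilde f,\tilde g$ locally Lipschitz. Moreover $\tilde f(0,v)=0$, and $|\partial_u\tilde f|+|\partial_u\tilde g|\le Cu^\kappa$ for some $\kappa>0$.

**(H3)** This is needed only if $\chi_0\ne0$. In case (N), $\alpha<2+2\kappa$. In case (D), $\alpha\le2$, $\chi_0>0$, $g(u,1)\le0$, and we work in the invariant class $v\le1$.

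Put $V=H_0^1(\Omega)$, $v_b=1$ in case (D), and $V=H^1(\Omega)$, $v_b=0$ in case (N). An *$R$-solution* is a pair with $0\le u\le R$ and $\|v(t)\|_{W^{1,\infty}}\le R$ that satisfies (1.1) in $V^*$. We require $\Phi(u),v-v_b\in L^2_tV$ and $u_t,v_t\in L^2_tV^*$ on compact time intervals.

Let $\mathcal A_R$ be the set of values at time $0$ of $R$-solutions on $(-\infty,0]$. Call the system *dissipative with radius $R$* if solutions exist globally and eventually become $R$-solutions, uniformly for bounded data. In that case $\mathcal A_R$ is the global attractor. We measure its entropy in $L^1\times W^{1,1}$.

**Theorem 1.** Assume (H1)–(H3), and let $R>0$.

**(a)** For small $\varepsilon$, $\;H_\varepsilon(\mathcal A_R)\le C\varepsilon^{-N(m-1)/2}$.

**(b)** Suppose $g(0,\cdot)$ is nonincreasing. Let $(0,v_*)$ be a stationary solution with $\|v_*\|_{W^{1,\infty}}<R$, where $v_*$ is constant if $\chi_0\neq0$. If $\mu\circ v_*$ is positive and $C^2$ near some point of $\Omega$, then for small $\varepsilon$

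$$c\,\varepsilon^{-N(m-1)/2}\le H_\varepsilon(\mathcal A_R)\le C\,\varepsilon^{-N(m-1)/2}.$$

**(c)** Suppose $\mu<0$ on $[-R,R]$, that $\partial_u\tilde f,\partial_u\tilde g$ are continuous, and that $\chi_0=0$ or $m\le3$. Then $\mathcal A_R$ has finite fractal dimension in $L^\infty\times W^{1,\infty}$. If the system is dissipative with radius $R$, it has an exponential attractor in that space.

**Theorem 2.** Under (H1)–(H3), two $R$-solutions with the same initial value in $L^\infty\times W^{1,\infty}$ coincide.

Here are the main special cases.

1. **Logistic Keller–Segel.** Take (N), $\chi=\chi_0u$, $f=\mu u(1-u)$ with $\mu>0$, and $g=u-v$ or $g=-uv$. For $1<m<5$ and every $N$, bounded solutions are unique and $H_\varepsilon(\mathcal A_R)\asymp\varepsilon^{-N(m-1)/2}$.
2. **Smooth nonlinearities.** In case (N) with $1<m\le3$, hypotheses (H1)–(H3) hold for all $\chi,f,g\in C^2$ with $\chi(0)=f(0,v)=0$.
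3. **The system of [EZh].** Its standing assumptions imply (H1)–(H3), with $\chi_0=0$ and constant $\mu=-F_4$, and it is dissipative [EZh, §2]. If $F_4<0$, its attractor has entropy of exact order $\varepsilon^{-N\alpha/2}$. If $F_4>0$ and $f\in C^1$, it has an exponential attractor, now including the endpoint $\gamma=1+\alpha/2$.
4. **The scalar equation.** Taking $\chi=g=0$ gives the exact order for nonnegative solutions of the porous medium equation with growth, for every $m>1$.

Section 8 gives the exact order for the $p$-Laplacian as well.

We do not treat $\chi=u^\gamma$ with $1<\gamma<1+\alpha/2$. In example 1 with $m\ge5$ we prove only the lower bound. The exact order in $L^\infty$, and in the neutral case $\mu=0$, is not determined here.

### Idea of the proof

The porous medium flow is a contraction both in $L^1$ and in $H^{-1}$ (Bénilan, Brezis; see [V]). The $L^1$ norm handles reactions, but gives no smoothing. The $H^{-1}$ norm gives smoothing and handles taxis, but not general reactions. The difference of two solutions satisfies a *linear* equation, so the two estimates can be interpolated. The resulting norms have all three properties, and the interpolation parameter cancels from the entropy exponent.

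## 2. Preliminaries

Constants may depend on $R$, $\Omega$ and the nonlinearities, but not on the solutions. Let $A=1-\Delta$ with homogeneous Dirichlet or Neumann conditions, and put $\|w\|_{V^*}^2=\langle w,A^{-1}w\rangle$. We use linear parabolic theory [LSU], complex interpolation [BL], and the following known facts.

**(F1)** For $i\le2$, the spatial derivatives of order $i$ of the kernel of $e^{-tA}$ are bounded by $Ct^{-(N+i)/2}e^{-t/2}e^{-c|x-y|^2/t}$.

**(F2)** Let $0\le u\le K$ solve $u_t=\Delta\Phi(u)-\nabla\cdot J+b$ with $|b|\le K$. Assume either no flux and $|J|\le Ku$ [B], or zero boundary values and $|J|\le Ku^{\alpha/2}$ [PV]. Suppose $u(0)$ is Hölder continuous, and vanishes on $\partial\Omega$ in the second case. Then $u$ is Hölder continuous on $\bar\Omega\times[0,T]$. The exponent and norm are controlled by $K$, $T$ and the Hölder data of $u(0)$.

**(F3)** If $\chi,f,g$ are bounded and Lipschitz, with $\chi(0)=f(0,v)=0$, then (1.1) has solutions for all time, bounded on finite intervals. They come from the usual nondegenerate approximation. We need this only in Section 6.

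**Lemma 3.** There is $\theta>0$ such that every $R$-solution on $[0,T]$, $T\le1$, satisfies

$$\|u\|_{C^\theta(\bar\Omega\times[\tau,T])}\le C\tau^{-2},\qquad \|v(t)\|_{C^2}\le Ct^{-3/4}.$$

*Proof.* In the time variable $mt^{1/m}$, the function $t^{1/m}u$ solves the equation in (F2) with $J=t\chi(u)\nabla v$, $b=tf+u/m$ and zero initial value. This gives the first bound.

Schauder estimates then give $\|v(t)\|_{C^{2+\theta}}\le Ct^{-L}$ for some $L$. Semigroup estimates give $\|v(t)\|_{C^{2-\epsilon}}\le C_\epsilon t^{-1/2}$. Interpolate between these with $\epsilon$ small. ∎

Call an $R$-solution on $[0,1]$ *mature* if it extends to an $R$-solution on $(-1,1]$. Mature solutions are uniformly bounded in $C^\theta\times C^{2+\theta,1+\theta/2}$. Testing with $\Phi(u)$ bounds $\nabla\Phi(u)$ in $L^2$ on unit time intervals. So locally uniform limits of $R$-solutions are $R$-solutions.

### The spaces

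From now on put $\gamma=1$ if $\chi_0\ne0$, and $\gamma=1+\alpha/2$ otherwise. Then $|\chi'(u)|\le Cu^{\gamma-1}$. By (H3) we can fix $s\in(0,1)$ with

$$s\alpha/2<\kappa,\qquad(1-s)\alpha/2<\gamma.\tag{2.1}$$

If $\chi_0=0$ or $m\le3$, every small $s>0$ is admissible. Define

$$X=[L^1,V^*]_s,\qquad \frac1p=1-\frac s2,\qquad q=1+\frac{s\alpha}2.$$

Here $L^1$ and $V^*$ are regarded as spaces of eigenfunction series of $A$. Smoothing by $e^{-tA}$ shows that $L^2$ is dense in both spaces and in their intersection. Interpolation gives $L^p\subset X$, shows that $e^{-tA}$ is a contraction on $X$, and gives

$$\|\zeta w\|_X\le C\|\zeta\|_{W^{1,\infty}}\|w\|_X,\qquad\|A^\beta e^{-tA}w\|_p\le Ct^{-\beta-s/2}\|w\|_X\quad(\beta\ge0).\tag{2.2}$$

Let $P_r$ be the operator of averaging over the intersections of $\Omega$ with the cubes of a grid of mesh $r$. Its rank is $O(r^{-N})$. The operator $I-P_r$ has norm at most $2$ on $L^1$. By extension, Poincaré's inequality and duality, it has norm $O(r)$ from $L^2$ to $V^*$. So it has norm $O(r^s)$ from $L^p$ to $X$.

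Carl's inequality [C] says that approximation numbers of order $n^{-s/N}$ imply entropy numbers of the same order. Hence

$$H_\epsilon(\text{unit ball of }L^p;\,X)\le C\epsilon^{-N/s}.\tag{2.3}$$

Finally fix $\frac12<\beta<\beta'<1-\frac s2$. Let $Y$ and $Y'$ be the domains of $A^\beta$ and $A^{\beta'}$ in $L^p$. Then $Y'\Subset Y\subset W^{1,p}$. Put $Z=X\times Y$, with the sum norm.

## 3. The linear estimate

Let $T\le1$ and $Q=\Omega\times(0,T)$. Consider, in $V^*$, the equation

$$w_t=\Delta(aw)-\nabla\cdot\big((B_0+a^{1/2}B_1)w\big)+bw+F.\tag{3.1}$$

Assume that $a\ge0$, and that $a$, $|B_0|$, $|B_1|$, $|b|$, $|\nabla b|$ and $\int_0^T\|\nabla B_0\|_\infty dt$ are at most $K$. With $\mathbf n$ the outer normal, assume $B_0\cdot\mathbf n=0$ in case (N) and $B_0\cdot\mathbf n\ge0$ in case (D). For a large constant $C_K$ independent of $s$, put

$$\Lambda(t)=C_K(1+\|\nabla B_0(t)\|_\infty),\qquad\Gamma(t,\tau)=\exp\int_\tau^t\big((1-s)\sup b+s\Lambda\big).$$

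**Lemma 4.** Let $w\in L^\infty(Q)$ solve (3.1), with $aw\in L^2_tV$ and $F\in L^2_tV^*$. Then:

(i) $\|w(t)\|_X\le\Gamma(t,0)\|w(0)\|_X+\int_0^t\Gamma(t,\tau)\|F(\tau)\|_X\,d\tau$.

(ii) $\|a^{s/2}w\|_{L^{2/s}_tL^p}\le C\big(\|w(0)\|_X+\|F\|_{L^1_tX}\big)$.

(iii) For $\lambda>0$, the function $\big(\|w(t)1_{\{a>\lambda\}}\|_1-e^{Kt}\|w(0)\|_1\big)_+$ has norm at most $C\lambda^{-s/2}\|F\|_{L^1_tX}$ in $L^{2/s}(0,T)$.

(iv) If $w(0)\le0$ and $F\le F'$ with $0\le F'\in L^2(Q)$, then $\|w_+(t)\|_1\le C\int_0^t\|F'\|_1$.

*Proof.* As in Oleinik's duality method, choose smooth $a_n$ with $1/n\le a_n\le K+1$ and $\|a_n-a-1/n\|_{L^2(Q)}\le1/n$. Let $L_n$ be the operator in (3.1) with $a$ replaced by $a_n$. It is uniformly elliptic, in divergence form, with bounded coefficients. Its evolution operator $U_n(t,\tau)$ preserves positivity and has norm at most $e^{(t-\tau)\sup b}$ on $L^1$.

*The estimate in $V^*$.* Suppose $y_t=L_ny+\Delta P+H$ when tested against $D(A)$. Test with $\phi=A^{-1}y$, so that $\Delta\phi=\phi-y$. The diffusion contributes $-\int a_ny^2+\int a_ny\phi$. For the term with $B_0$, use the identity

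$$-\int\Delta\phi\,B_0\cdot\nabla\phi=\int\Big(\nabla\phi\cdot(\nabla B_0)\nabla\phi-\tfrac12(\nabla\cdot B_0)|\nabla\phi|^2\Big)+\int_{\partial\Omega}\Big(\tfrac12B_0\cdot\mathbf n|\nabla\phi|^2-\partial_{\mathbf n}\phi\,B_0\cdot\nabla\phi\Big).$$

The boundary integrand is $0$ in case (N), and $-\frac12B_0\cdot\mathbf n|\partial_{\mathbf n}\phi|^2\le0$ in case (D). Also $|\int by\phi|\le C\|y\|_{V^*}^2$. Young's inequality for the remaining terms gives

$$\frac d{dt}\|y\|_{V^*}^2+\int a_ny^2\le2\Lambda\|y\|_{V^*}^2+C\int\frac{P^2}{a_n}+\|H\|_{V^*}^2.\tag{3.2}$$

*Interpolation.* Taking $P=H=0$ and interpolating with the $L^1$ bound gives $\|U_n(t,\tau)\|_{X\to X}\le\Gamma(t,\tau)$.

Next consider the analytic family $a_n^{\zeta/2}U_n(\cdot,\tau)$. It maps $L^1$ to $L^\infty_tL^1$ when $\operatorname{Re}\zeta=0$, and $V^*$ to $L^2_tL^2$ when $\operatorname{Re}\zeta=1$, uniformly in $n$. By Stein's interpolation theorem,

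$$\|a_n^{s/2}U_n(\cdot,\tau)y\|_{L^{2/s}(\tau,T;L^p)}\le C\|y\|_X.$$

Put

$$w_n(t)=U_n(t,0)w(0)+\int_0^tU_n(t,\tau)e^{-A/n}F(\tau)\,d\tau.$$

Statements (i)–(iv) hold for $w_n$ and $a_n$, by Minkowski's inequality and positivity. For (iii), estimate the first summand in $L^1$ and the second by the weighted bound.

*The limit.* Apply (3.2) to $y=w-w_n$, with

$$P=(a-a_n)w,\qquad H=F-e^{-A/n}F-\nabla\cdot\big((a^{1/2}-a_n^{1/2})B_1w\big).$$

Since $w$ is bounded, $\iint P^2/a_n\le C/n$ and $H\to0$ in $L^2_tV^*$. So $w_n(t)\to w(t)$ in $V^*$, which gives (iv).

Along a subsequence, $a_n\to a$ a.e., and $w_n\to w$ a.e. on $\{a>0\}$. Fatou's lemma gives (ii) and (iii).

For (i), note that $\|e^{-\tau A}w(t)\|_X\le\liminf\|w_n(t)\|_X$. Let $\tau\to0$, using $w(t)\in L^2$. ∎

## 4. Stability and uniqueness

For $0<h\le R$, put $u_h=\min(\max(u,h/2),h)$.

**Lemma 5.** Let $(u,v)$ be an $R$-solution on $[0,T]$, $T\le1$. Let $B_\rho$ be a ball of radius $\rho\le1$, and $I\subset[0,T]$ an interval of length at most $\rho^2$. Then

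$$\|\nabla u_h\|_{L^2(I;L^1(B_\rho\cap\Omega))}\le C(1+h^{1-\alpha/2})\rho^N.$$

*Proof.* We test the equation with $\vartheta(u)\zeta^2$, where $\vartheta$ is a nondecreasing Lipschitz function of $\Phi(u)$. With $\Theta(u)=\int_0^u\chi\vartheta'$, the taxis term equals

$$\int(\chi\vartheta-\Theta)\nabla v\cdot\nabla\zeta^2-\int\Theta\zeta^2\Delta v.$$

There is no boundary term, because $\Theta(u)=0$ or $\partial_{\mathbf n}v=0$ on $\partial\Omega$. By Lemma 3, $\int_I\|\Delta v\|_\infty\le C$.

First take $\vartheta=-(\Phi(h)-\Phi(u))_+$, with $0\le\zeta\le1$, and with $\zeta=0$ on $\partial\Omega$ in case (D). The functions $\chi\vartheta$, $\Theta$, $f\vartheta$ and $\int_h^u\vartheta$ are all $O(h^{m+1})$. Hence

$$\int_I\int_{\{u<h\}}|\nabla\Phi(u)|^2\zeta^2\le Ch^{m+1}\int\big(\zeta^2+\rho^2|\nabla\zeta|\big)+Ch^{2m}\rho^2\int|\nabla\zeta|^2.$$

Let $\zeta_0$ be a standard cutoff between $B_\rho$ and $B_{2\rho}$. In case (N) take $\zeta=\zeta_0$. In case (D) take $\zeta=\zeta_0\min\big(1,\operatorname{dist}(x,\partial\Omega)/(h^\alpha\rho)\big)$. In both cases the right side is at most $Ch^{m+1}\rho^N$. Therefore

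$$\int_I\int|\nabla u_h|^2\zeta^2\le Ch^{2-\alpha}\rho^N.$$

By Cauchy–Schwarz, this proves the estimate on $\{\zeta=1\}$.

In case (D) there remains a boundary strip of measure at most $Ch^\alpha\rho^N$. Take $\vartheta=u_h-h/2$ and $\zeta=\zeta_0$, and write

$$\int\vartheta\nabla\Phi(u)\cdot\nabla\zeta^2=-\int\Big(\int_0^u\vartheta\Phi'\Big)\Delta\zeta^2.$$

All the functions of $u$ in the error terms are now $O(h)$. So $\int_I\int|\nabla u_h|^2\zeta_0^2\le Ch^{1-\alpha}\rho^N$. By Cauchy–Schwarz, the strip contributes at most $Ch^{1/2}\rho^N$. ∎

### The equation for differences

Take two $R$-solutions on $[0,T]$, $T\le1$. Put $w=u_1-u_2$ and $z=v_1-v_2$, and assume $z(0)\in Y$. Define $a=\int_0^1(u_2+\tau w)^\alpha d\tau$. Then

$$a\ge\max(u_1,u_2)^\alpha/m\ge|w|^\alpha/m.\tag{4.1}$$

By (H1) and (H2), $w$ solves (3.1) with $B_0=\chi_0\nabla v_1$, bounded $B_1$, $b=\mu(v_1)$, and

$$F=-\nabla\cdot(\chi(u_2)\nabla z)+b_1w+e_1z,\qquad z_t+Az=G:=\nu(v_1)w+b_2w+e_2z.\tag{4.2}$$

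Here $e_1,e_2$ are bounded, and $b_1,b_2$ are the difference quotients of $\tilde f(\cdot,v_1)$ and $\tilde g(\cdot,v_1)$. By (2.1),

$$|b_i|\le Ca^{\kappa/\alpha}\le Ca^{s/2}.\tag{4.3}$$

Lemma 3 and (H3) show that Lemma 4 applies. Since $w$ and $G$ are bounded, the quantity

$$\mathcal E=\sup_t\|w\|_X+\|a^{s/2}w\|_{L_t^{2/s}L^p}+\sup_t\|z\|_Y$$

is finite.

We decompose the taxis term by the size of $u_2$ and by the time lag in the heat kernel. Extend $G$ to $t<0$ by $G(t)=2Ae^{tA}z(0)$. Then

$$z(t)=\int_0^\infty e^{-\tau A}G(t-\tau)\,d\tau.$$

Let $S_0G$ be the part of this integral with $\tau\ge1$. For $j\ge1$, let $S_jG$ be the part with $4^{-j}\le\tau\le4^{1-j}$. For $k\ge0$, put

$$h=2^{-k}R,\qquad \chi^{(k)}=\chi((u_2)_h)-\chi(h/2),\qquad T_{kj}G=\nabla\cdot(\chi^{(k)}\nabla S_jG).$$

**Lemma 6.** We have $\nabla\cdot(\chi(u_2)\nabla z)=\sum_{k,j}T_{kj}G$. Moreover $\|T_{kj}G\|_{L^2_tX}\le\pi_{kj}\mathcal E$, where $(\pi_{kj})$ is a summable family independent of $T$ and of the solutions.

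*Proof.* Put $\rho=2^{-j}$ and $M_k=h^{\gamma-1}+h^{\gamma-\alpha/2}$. The operator $T_{kj}$ has the following norm bounds:

$$L^2_tL^1\to L^2_tL^1:\ CM_k,\qquad L^2_tV^*\to L^2_tV^*:\ Ch^\gamma,\qquad L^2_tL^2\to L^2_tV^*:\ Ch^\gamma\rho.\tag{4.4}$$

The last two follow from $|\chi^{(k)}|\le Ch^\gamma$ and the spectral theorem.

For the first, (F1) bounds the term $\chi^{(k)}\Delta S_jG$. To bound $\nabla\chi^{(k)}\cdot\nabla S_jG$ for $j\ge1$, tile $Q$ by cells $D\times I$ of diameter at most $\rho$ in space and length at most $\rho^2$ in time, using a regular grid. With $I^*=I+[-4\rho^2,0]$, (F1) gives

$$\sum_D\sup_{D\times I}|\nabla S_jG|\le C\rho^{-N-1}\|G\|_{L^1(I^*;L^1)}\le C\rho^{-N}\|G\|_{L^2(I^*;L^1)}.$$

By Lemma 5, $\|\nabla\chi^{(k)}\|_{L^2(I;L^1(D))}\le CM_k\rho^N$. Multiply the two bounds, square, and sum over $I$. For $j=0$, use instead $\sup|\nabla S_0G|\le C\|G\|_{L^2_tL^1}$. This proves (4.4).

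Since $z(0)\in V$, we have $G\in L^2_tL^2$. So the third bound in (4.4) justifies the expansion.

By (2.1), $M_k^{1-s}h^{\gamma s}\le C2^{-\epsilon k}$ for some $\epsilon>0$. Interpolation in (4.4) therefore gives

$$\|T_{kj}\|_{L^2_tX\to L^2_tX}\le C2^{-\epsilon k},\qquad\|T_{kj}\|_{L^2_tL^p\to L^2_tX}\le C2^{-\epsilon k}\rho^s.\tag{4.5}$$

The second bound is summable in $k$ and $j$. It handles $b_2w+e_2z$, by (4.3). It also handles the part of $G$ with $t<0$, whose $L^2_tL^p$ norm is at most $C\|z(0)\|_Y$ because $\beta>\frac12$.

It remains to treat $\nu(v_1)w$. Let $G_i$ be its restriction to $2^{-i}<t\le2^{1-i}$, for $i\ge1$. By (2.2) and Hölder's inequality,

$$\|G_i\|_{L^2_tX}+\|a^{s/2}G_i\|_{L^2_tL^p}\le C2^{-i(1-s)/2}\mathcal E.$$

Put $d=2^{-L(k+i)}$, with $L$ a large constant. By Lemma 3, for times at least $2^{-i}$, the function $u_2$ changes by less than $h/8$ when $x$ and $t$ each change by at most $d$. Define

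$$\zeta(x,t)=\big(1-d^{-1}\operatorname{dist}(x,\{u_2(\cdot,t)\ge h/4\})\big)_+.$$

On the support of $\zeta G_i$ we have $u_2\ge h/8$. So $\|\zeta G_i\|_p\le Ch^{-s\alpha/2}\|a^{s/2}G_i\|_p$, and the second bound in (4.5) applies to this part.

The factor $1-\zeta$ vanishes where $u_2\ge h/4$, while $\chi^{(k)}$ vanishes where $u_2\le h/2$. Suppose $2\rho\le d$. Then $T_{kj}(1-\zeta)$, acting on functions supported in $t\ge2^{-i}$, uses the heat kernel only at distances at least $d$. So the first bound in (4.4) gains a factor $e^{-cd^2/\rho^2}\le C\rho/d$. The second bound loses a factor $C/d$, from the Lipschitz norm of $\zeta$. By interpolation, this operator has norm at most $C2^{-\epsilon k}\rho^{1-s}/d$ on $L^2_tX$.

Together with the first bound in (4.5), this gives, for all $j$,

$$\|T_{kj}G_i\|_{L^2_tX}\le C2^{-\epsilon k-i(1-s)/2}\min\big(1,\ h^{-s\alpha/2}\rho^s+\rho^{1-s}/d\big)\,\mathcal E.$$

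The sum of the minimum over $j$ is $O(k+i)$. So the sum over $i,j,k$ converges. ∎

**Proposition 7.** Let $\sigma=\|(w,z)(0)\|_Z$. Then

$$\mathcal E+\|F\|_{L^2_tX}\le C\sigma,\qquad \|z(t)\|_{Y'}\le C\sigma\quad(\tfrac12\le t\le T).$$

*Proof.* Lemma 6 and (4.3) give $\|F\|_{L^2_tX}\le C\mathcal E$. Hence $\|F\|_{L^1_tX}\le CT^{1/2}\mathcal E$. By (2.2), (4.2) and Hölder's inequality in time,

$$\|A^\beta z(t)\|_p\le\|A^\beta e^{-tA}z(0)\|_p+CT^{1-\beta-s/2}\mathcal E.$$

The same holds with $\beta'$ in place of $\beta$. Lemma 4(i) and (ii) now give

$$\mathcal E\le C\sigma+C(T^{1/2}+T^{1-\beta-s/2})\mathcal E.$$

So $\mathcal E\le C\sigma$ for small $T$. Finitely many iterations give this for all $T\le1$, and the other bounds follow. ∎

Taking $\sigma=0$ proves **Theorem 2**.

## 5. The upper bound: proof of Theorem 1(a)

Consider two mature solutions with $\|(w,z)(0)\|_Z\le\sigma$, and put $\delta=\sigma^{1/q}$. By (4.1) and Proposition 7, $\||w|^q\|_{L^{2/s}_tL^p}\le C\sigma$. Therefore

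$$\text{each of }[0,\tfrac12],\ [\tfrac12,1]\text{ contains a time }t\text{ with }\|w(t)\|_p\le C\delta.\tag{5.1}$$

**Step 1: $\|w(1)\|_1\le C\delta$.** Let $\ell_n$ be the minimum of $\|w(t)\|_1$ on $I_n=[1-2^{-n},1-2^{-n-1}]$, attained at $t_n$. By (5.1), $\ell_0\le C\delta$.

Put $\delta_n=(2^{-n(1-s)/2}\sigma)^{1/q}$. Apply Lemma 4(iii) on $[t_n,1]$ with $\lambda=\delta_n^\alpha/m$. On this interval $\|F\|_{L^1_tX}\le C2^{-n/2}\sigma$. By (4.1), $|w|\le\delta_n$ wherever $a\le\lambda$. Averaging over $I_{n+1}$ gives

$$\ell_{n+1}\le e^{K2^{-n}}\ell_n+|\Omega|\delta_n+C\delta_n^{-s\alpha/2}2^{ns/2}2^{-n/2}\sigma\le e^{K2^{-n}}\ell_n+C\delta_n.$$

Since $\sum\delta_n\le C\delta$, we get $\sup\ell_n\le C\delta$. The claim follows by continuity of $w$.

**Step 2: covering in $Z$.** Let $\mathcal N(\sigma)$ be the least number of sets of $Z$-diameter at most $\sigma$ that cover $\mathcal A_R$. One set suffices for some $\sigma_0$. We show that for $\sigma\le\sigma_0$,

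$$\log\mathcal N(\sigma/2)\le\log\mathcal N(\sigma)+C\delta^{-N\alpha/2}.\tag{5.2}$$

Consider all $R$-solutions on $(-\infty,1]$. Their values at time $0$ lie in $\mathcal A_R$, and their values at time $1$ fill $\mathcal A_R$. Divide these solutions into $\mathcal N(\sigma)$ classes according to their values at time $0$. Fix a reference solution in each class.

By (5.1) and Proposition 7, the difference between any solution and its reference lies, at some time $t\in[\frac12,1]$, in the set

$$\mathcal K=\{\|w\|_p\le C\delta,\ \|z\|_{Y'}\le C\sigma\}.$$

Fix a small $\eta>0$. By (2.3) and the compact embedding $Y'\Subset Y$, we can cover $\mathcal K$ by sets of $Z$-diameter $\eta\sigma$ whose number has logarithm at most

$$C_\eta(\delta/\sigma)^{N/s}=C_\eta\,\delta^{-N\alpha/2}.$$

Mature solutions are uniformly Hölder continuous in time in the $Z$-metric. So $[\frac12,1]$ splits into $C_\eta\sigma^{-L}$ intervals, for some $L$, on each of which every solution moves by at most $\eta\sigma$.

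Label each solution by its class, the interval containing its time $t$, and the covering set containing its difference at that time. Two solutions with the same label are within $C\eta\sigma$ of each other at the end of that interval. By Proposition 7 they are within $\sigma/2$ at time $1$, if $\eta$ is small. Since $\log(C_\eta\sigma^{-L})\le C\delta^{-N\alpha/2}$, this proves (5.2).

**Step 3: conclusion.** Summing (5.2) over dyadic scales gives $\log\mathcal N(\sigma)\le C\delta^{-N\alpha/2}$. By Step 1 and Proposition 7, the values at time $1$ of each class have diameter at most $C\delta$ in $L^1\times W^{1,1}$. These sets cover $\mathcal A_R$. Take $\delta=\varepsilon/C$. ∎

## 6. The lower bound: proof of Theorem 1(b)

We use many small disjoint colonies, as in [EZe, EO]. Here the colonies interact through $v$, so they cannot simply be added. They may also drift much farther than their own diameter. We control them by moving barriers.

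Put $\ell(x)=\mu(v_*(x))$. Choose a ball $B(x_0,3r_0)\Subset\Omega$ on whose closure $\ell$ is $C^2$ and $\ell\ge\mu_0>0$. For small $r$, choose $10r$-separated points $x_1,\dots,x_n\in B(x_0,r_0)$ with $n\ge cr^{-N}$.

We fix small constants $\omega$ and then $\eta$ below, independently of $r$. For $t\le0$ and curves $y_i(t)$, define

$$E=\eta e^{\alpha\ell(x)t},\qquad P_i=E\Big(\tfrac12r^2(1+e^{\omega t})-|x-y_i(t)|^2\Big)_+,\qquad\bar u_i=P_i^{1/\alpha}.$$

Let $I\subset\{1,\dots,n\}$ and $T>0$. Truncate the nonlinearities outside $\{u\le R,\ |v|\le R\}$. By (F3) there is a solution on $[-T,0]$ with

$$v(-T)=v_*,\qquad u(-T)=\sum_{i\in I}\bar u_i(-T),\qquad\text{where } y_i(-T)=x_i.$$

It is continuous by (F2). For every $i\le n$, let $y_i$ solve $\dot y_i=\chi_0\nabla v(y_i,t)$.

**Step 1: the signal stays close to $v_*$.** Let $[-T,t_1]$ be the maximal interval in $[-T,0]$ on which

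$$\|u(t)\|_\infty\le r^{2/\alpha}e^{\mu_0t}.\tag{6.1}$$

Since $g(0,\cdot)$ is nonincreasing, the maximum principle and (F1) give $\|v-v_*\|_{W^{1,\infty}}\le Cr^{2/\alpha}e^{\mu_0t}$ there. So for small $r$ the pair is an $R$-solution on this interval.

The data $u(-T)$ are uniformly Hölder and compactly supported in $\Omega$. Hence (F2), Lemma 3 and Schauder theory bound $v$ uniformly in $C^{2+\theta}$, after decreasing $\theta$ if necessary. By interpolation, for some $\theta'>0$,

$$\psi(t):=\|v(t)-v_*\|_{C^2}\le C(r^{2/\alpha}e^{\mu_0t})^{\theta'}.$$

Recall that $\chi_0\nabla v_*=0$. By Gronwall's lemma, the displacements $\xi_i=y_i-x_i$ satisfy

$$|\xi_i|\le\epsilon_r,\qquad|\xi_i-\xi_j|\le\epsilon_r|x_i-x_j|,\qquad\epsilon_r=Cr^{2\theta'/\alpha}.\tag{6.2}$$

In particular the points $y_i$ stay in $B(x_0,2r_0)$ and remain $9r$-separated.

**Step 2: the barrier.** Drop the index $i$. On $\{P>0\}$, the function $\bar u$ is a supersolution of the first equation, with the given $v$, exactly when

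$$\mathcal R:=P_t-P\Delta P-\tfrac1\alpha|\nabla P|^2+\chi'(\bar u)\nabla v\cdot\nabla P+\alpha P\,\frac{\chi(\bar u)\Delta v-f(\bar u,v)}{\bar u}\ge0.$$

We have $P\le r^2E$, $|\Delta P|\le C(1+t^2)E$, and

$$P_t=\alpha\ell P+\tfrac\omega2r^2e^{\omega t}E+2E(x-y)\cdot\dot y,\qquad\nabla P=\alpha tP\nabla\ell-2E(x-y).$$

Put $\mathfrak e=E^{1/2}+E^{\kappa/\alpha}+\psi$. Hypotheses (H1) and (H2), with $\chi_0\nabla v_*=0$, give

$$|\chi'(\bar u)\nabla v-\dot y|\le Cr\mathfrak e,\qquad|\chi'(\bar u)\nabla v|+\frac{|\chi(\bar u)\Delta v|}{\bar u}+\Big|\frac{f(\bar u,v)}{\bar u}-\ell\Big|\le C\mathfrak e.$$

Therefore

$$\mathcal R\ge r^2E\Big(\tfrac\omega2e^{\omega t}-C(1+t^2)\mathfrak e\Big).$$

The quantity $\mathfrak e$ decays at a fixed exponential rate as $t\to-\infty$. Choose $\omega$ smaller than this rate. Then choose $\eta$ and $r$ small. The bracket is then nonnegative for all $t\in[-T,t_1]$.

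The flux $\nabla\Phi(\bar u)=\bar u\nabla P/\alpha$ vanishes continuously at the free boundary, so $\bar u$ is a weak supersolution. Up to a regular factor, $\bar u$ is a moving dilation of a fixed bounded profile, so $\bar u_t\in L^2_tV^*$. The supports are disjoint, so $\sum_{i\in I}\bar u_i$ is also a supersolution.

The difference $w=u-\sum_{i\in I}\bar u_i$ then solves (3.1) with $b=-K$ and $F\le2Kw_+$, for a large constant $K$. Lemma 4(iv) and Gronwall's lemma give $u\le\sum_{i\in I}\bar u_i$. This improves (6.1) by the factor $\eta^{1/\alpha}<1$. Hence $t_1=0$.

**Step 3: each colony survives.** For $i\in I$, put $M_i(t)=\int_{B(y_i,2r)}ue^{-\ell t}dx$. The solution vanishes near the boundary of this ball. The bounds of Step 2 give

$$M_i'=\int_{B(y_i,2r)}\Big(\Phi(u)\Delta e^{-\ell t}+\chi(u)\nabla v\cdot\nabla e^{-\ell t}+(f-\ell u)e^{-\ell t}\Big)\ge-Ce^{\omega t}M_i.$$

So $M_i(0)\ge cM_i(-T)\ge cr^{N+2/\alpha}$.

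Let $T\to\infty$ along a subsequence. We obtain $(u^I,v^I)\in\mathcal A_R$ and points $y_i^I$ satisfying (6.2). The function $u^I$ is supported in $\bigcup_{i\in I}\bar B(y_i^I,r)$. It has mass at least $cr^{N+2/\alpha}$ in each of these balls.

**Step 4: counting.** Choose an $r/(4\epsilon_r)$-net in $\{x_i\}$ with at most $C(1+(\epsilon_r/r)^N)$ points. Record the displacements at these points to precision $r/2$. The logarithm of the number of possible records is at most

$$C\big(1+(\epsilon_r/r)^N\big)\log(1/r)=o(n).$$

So $2^ne^{-o(n)}$ of the sets $I$ share one record. By (6.2), any two of them, $I$ and $J$, satisfy $|y_i^I-y_i^J|\le r$ for all $i$.

A Hamming ball of radius $n/4$ contains at most $2^ne^{-n/8}$ sets. By greedy selection (Gilbert–Varshamov), we can choose $e^{cn}$ of our sets with $|I\triangle J|\ge n/4$ pairwise. If $i\in I\setminus J$, then $u^J=0$ on $B(y_i^I,r)$. Hence

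$$\|u^I-u^J\|_1\ge c\,n\,r^{N+2/\alpha}\ge c\,r^{2/\alpha}.$$

Taking $r=C\varepsilon^{\alpha/2}$ gives $H_\varepsilon(\mathcal A_R)\ge c\varepsilon^{-N\alpha/2}$. ∎

This proof did not use the condition $\alpha<2+2\kappa$.

## 7. Finite dimension: proof of Theorem 1(c)

For mature solutions, $\Lambda$ is bounded independently of $s$. Since $\mu<0$ and $s$ may be taken arbitrarily small, we can arrange that

$$\Gamma(t,\tau)\le e^{-\omega(t-\tau)}\quad\text{for some }\omega>0.\tag{7.1}$$

Let $W=(V\cap W^{1,N+2})^*$. Multiplication by a Lipschitz function is bounded on $W$. We have $L^1\Subset W$ and $V^*\subset W$, so $X\Subset W$ by the Lions–Peetre lemma. Also $L^p\Subset X$, by (2.3).

For the difference of two mature solutions, put

$$\sigma=\|(w,z)(0)\|_Z,\qquad[w,z]=\|w\|_{L^2(0,1;W)}+\|z\|_{C([0,1];L^p)}.$$

Call a quantity *negligible* if, for each $\eta>0$, it is at most $\eta\sigma+C_\eta[w,z]$, uniformly over such pairs.

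**Step 1: $\|F\|_{L^2_tX}$ and $\|z(1)\|_Y$ are negligible.** The coefficients $b_i$ in (4.2) are uniformly equicontinuous. Approximate $b_i$ uniformly within $\lambda$ by a function $b'$ with Lipschitz norm at most $C_\lambda$. Put $b''=\operatorname{sgn}(b')(|b'|-\lambda)_+$. The strict inequality $s\alpha/2<\kappa$ gives

$$|b_i-b''|\le\min(2\lambda,|b_i|)\le C\lambda^{1-s\alpha/(2\kappa)}a^{s/2}.$$

By Proposition 7, $\|b_iw\|_{L^2_tW}$ is therefore negligible. Hence so is $\|G\|_{L^2(0,1;W)}$. Since $\|b_1w\|_{L^2_tL^p}\le C\sigma$, Ehrling's lemma shows that $\|b_1w\|_{L^2_tX}$ is negligible. The term $e_1z$ is controlled by $[w,z]$.

For fixed $k$ and $j$, the operator $S_j$ is smoothing, and $\nabla\chi^{(k)}$ is bounded in $L^2(Q)$. So

$$\|T_{kj}G\|_{L^2_tX}\le C_{kj}\big(\|G\|_{L^2(0,1;W)}+\|z(0)\|_p\big),$$

which is negligible. By Lemma 6, the tails of $\sum T_{kj}G$ are uniformly small multiples of $\sigma$. This proves the claim for $F$. For $z(1)$, apply Ehrling's lemma to $Y'\Subset Y\subset L^p$.

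With (7.1) and Lemma 4(i), we obtain a quasi-stability estimate in the sense of [CL]:

$$\|(w,z)(1)\|_Z\le\varrho\,\sigma+C[w,z],\qquad\varrho<1.\tag{7.2}$$

**Step 2: compactness.** For large $l$, let $\mathcal D=H_0^l$ in case (D) and $\mathcal D=D(A^l)$ in case (N). This space is dense in $V\cap W^{1,N+2}$.

For $\varphi\in\mathcal D$, the function $B_0\cdot\nabla\varphi$ lies in $V\cap L^\infty\subset X^*$. So (3.1), (4.2) and Proposition 7 bound $w_t$ and $z_t$ in $L^2_t\mathcal D^*$ by $C\sigma$. By the Aubin–Lions–Simon lemma, there is a fixed set $\mathcal K$, compact for $[\cdot,\cdot]$, such that every difference of initial size at most $\sigma$ lies in $\sigma\mathcal K$.

**Step 3: covering.** Take a family of mature solutions whose initial values have diameter at most $\sigma$. Subtract one member from the others, and cover $\mathcal K$ by finitely many small sets. By (7.2), the family splits into a fixed number $K$ of parts, each of diameter at most $\varrho'\sigma$ at time $1$, where $\varrho'=(1+\varrho)/2$.

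Thus $\mathcal N(\varrho'\sigma)\le K\mathcal N(\sigma)$, and $\mathcal A_R$ has finite fractal dimension in $Z$. On bounded subsets of $C^\theta\times C^{2+\theta}$, the metrics of $Z$ and $L^\infty\times W^{1,\infty}$ are Hölder equivalent, by interpolation. So the dimension is also finite in $L^\infty\times W^{1,\infty}$.

In the dissipative case, let $S(t)$ be the semigroup given by Theorem 2. Let $\mathcal B$ be the set of values at time $0$ of $R$-solutions on $(-1,\infty)$. It is compact, positively invariant and absorbing. The map $S(1)$ is Lipschitz on $\mathcal B$ in the $Z$-metric, and $S(n)\mathcal B$ is covered by $K^n$ sets of diameter $C\varrho'^n$. These two properties give an exponential attractor $\mathcal M_1$ for $S(1)$ [P].

The map $(t,y)\mapsto S(t)y$ is Hölder continuous on $[0,1]\times\mathcal B$. As in [EZh, §4], it follows that $\bigcup_{0\le t\le1}S(t)\mathcal M_1$ is an exponential attractor in $L^\infty\times W^{1,\infty}$. ∎

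## 8. The $p$-Laplacian

The counting argument of Section 5 also applies to the other classical example of an infinite-dimensional attractor. In this section $p>2$ is arbitrary.

**Theorem 8.** Let $\mathcal A$ be the global attractor in $L^2(\Omega)$ of $u_t=\nabla\cdot(|\nabla u|^{p-2}\nabla u)+u$ with zero boundary values. Then $H_\varepsilon(\mathcal A;L^2)\asymp\varepsilon^{-N(p-2)/p}$.

*Proof.* Differences of solutions satisfy

$$\tfrac12\tfrac d{dt}\|w\|_2^2+c\|\nabla w\|_p^p\le\|w\|_2^2.$$

So the flow is Lipschitz in $L^2$. Moreover, if $\|w(0)\|_2\le\sigma$, then $\|\nabla w(t)\|_2\le C\sigma^{2/p}$ for some $t\in[\frac12,1]$. This ball of $H_0^1$ has $\eta\sigma$-entropy at most $C_\eta\sigma^{-N(p-2)/p}$ in $L^2$.

On $\mathcal A$, the energy inequality bounds $u_t$ in $L^2(0,1;L^2)$, so trajectories are uniformly Hölder in time. Step 2 of Section 5, summed over dyadic scales, now gives the upper bound.

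For the lower bound, let $U$ be a Barenblatt solution of the equation without source, shifted in time so that $U(\cdot,0)$ is bounded. Then

$$u_*(x,t)=e^tU\big(x,\,e^{(p-2)t}/(p-2)\big)$$

solves the equation with source. For $t\le0$ it is bounded and supported in a fixed ball. The rescaled functions $r^{p/(p-2)}u_*((x-x_i)/r,t)$ are also solutions, and $n\ge cr^{-N}$ of them fit disjointly in $\Omega$. Every subsum has its value at time $0$ in $\mathcal A$. Greedy selection gives $e^{cn}$ subsums at mutual $L^2$ distance at least $cr^{p/(p-2)}$. Take $r=C\varepsilon^{(p-2)/p}$. ∎
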